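\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\R{{\mathbb R}}
\def\Class{{\mathcal C}}
\def\Ill{{\mathcal I}}
\def\sign{{\rm sign}}

\begin{document}

\title{A short proof of the illumination conjecture\\ for $1$-symmetric convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $B$ be a convex body in $\R^n$ which is invariant under permutations and sign changes
of the coordinates and is not a cube. We write down $2^{n-1}+2n-1$ directions and check
directly that they illuminate $B$. This gives a short, self-contained proof of Tikhomirov's
theorem that such a body has illumination number less than $2^n$ in large dimensions;
here ``large'' means $n\geq 4$. The term $2^{n-1}$ cannot be improved.
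\end{abstract}

{\bf MSC (2020):} 52A20, 52C17.

\section{Introduction}

Let $B\subset\R^n$ be a convex body, that is, a compact convex set with interior points.
A direction $y\in\R^n\setminus\{0\}$ {\it illuminates} a boundary point $x$ of $B$ if
$x+ty$ is an interior point of $B$ for some $t>0$. The {\it illumination number} $\Ill(B)$
is the least number of directions needed to illuminate all boundary points. One gets the same
number by counting external point sources of light, or smaller homothetic copies of $B$
covering $B$ \cite[Chapter~VI]{BMS}. According to the conjecture of Hadwiger, Gohberg and
Markus, $\Ill(B)\leq 2^n$, and only parallelotopes give equality.
The history of the problem is surveyed in \cite{BK}.

Write $\Class_n$ for the class of {\it $1$-symmetric} convex bodies in $\R^n$: those invariant
under all permutations and all sign changes of the coordinates. By a {\it cube} we mean a body
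$[-r,r]^n$. K.~Tikhomirov \cite{T} proved that there is a constant $C$ such that
$\Ill(B)<2^n$ whenever $n\geq C$ and $B\in\Class_n$ is not a cube.
His proof distinguishes bodies near the cube from bodies far from it, and uses random directions
for the latter. W.~R.~Sun and B.-H.~Vritsiou \cite{SV} corrected an auxiliary statement of \cite{T}
and found a deterministic proof, which gives $\Ill(B)\leq 2^n-2$ for all $n\geq 3$.
Building on their construction, L.~Rotem, A.~Schejter and B.~Slomka \cite{RSS} obtained
$\Ill(B)\leq 3\cdot 2^{n-2}+1$. They also announced a bound $2^{n-1}(1+o(1))$, whose proof is
deferred to a forthcoming paper that we have not seen.

The purpose of this note is to give a simpler proof of Tikhomirov's theorem,
in the following stronger form.

\begin{theor}\label{t: main}
Let $n\geq 3$, and suppose that $B\in\Class_n$ is not a cube. Then
$$\Ill(B)\leq 2^{n-1}+2n-1.$$
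In particular, $\Ill(B)<2^n$ if $n\geq 4$.
\end{theor}

The bound is optimal up to the term $2n-1$ (Remark~\ref{r: sharp}),
and a small variation of the proof gives $\Ill(B)<2^n$ for $n=3$ as well (Remark~\ref{r: three}).

\bigskip

Let us compare the argument with the earlier ones. The proofs in \cite{SV} and \cite{RSS} rest on
{\it deep illumination}: a direction is a sign vector in which one coordinate is made dominant.
One then has to select the dominant coordinates so that every partial sign pattern has an extension
whose dominant coordinate lies in the support of the pattern. Such a selection is provided by
\cite[Proposition~4.6]{SV}, and \cite{RSS} applies it in dimension $n-1$ and adds further directions.
We avoid the selection problem by making {\it all} the negative coordinates large.
The direction needed at a point $x$ can then be read off from the set
$P=\{i:\,x_i=\|x\|_\infty\}$: if $P$ is non-empty, take a vector which is very negative on $P$
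and slightly positive elsewhere. If $|P|\geq 3$, there is enough room to change $P$ by one element,
so sets of even size do almost all of the work.

The remaining ingredients have precedents, although we prove all of them below.
The facts about normal vectors in Section~\ref{s: prelim} are those used in \cite[Section~2]{T}.
Lemma~\ref{l: test}(a) is a weighted form of the last step in the proof of \cite[Proposition~10]{T},
and it contains the deep illumination criterion of \cite{SV} as stated in \cite[Lemma~2.4]{RSS}.
Using the assumption that $B$ is not a cube through a very small coordinate goes back to \cite{SV};
Lemma~\ref{l: test}(b) is a version of \cite[Lemma~2.7]{RSS}.
Finally, adjusting a free coordinate to get the right parity is used for one part of the
illuminating set in \cite[Proposition~3.1]{RSS}.

\section{Preliminaries}\label{s: prelim}

We write $[n]=\{1,\dots,n\}$, and $e_1,\dots,e_n$ for the standard basis of $\R^n$.
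A body $B\in\Class_n$ is the unit ball of a norm, denoted by $\|\cdot\|_B$.
A {\it normal} at $x\in\partial B$ is a vector $v\neq 0$ such that
$\langle v,z\rangle\leq\langle v,x\rangle$ for all $z\in B$.

\begin{lemma}\label{l: criterion}
Let $B$ be a convex body and $x\in\partial B$.
If $\langle y,v\rangle<0$ for every normal $v$ at $x$, then $y$ illuminates $x$.
\end{lemma}
\begin{proof}
If the ray $\{x+ty:\,t\geq 0\}$ misses the interior of $B$, a hyperplane separates it from $B$.
This hyperplane passes through $x$, and so gives a normal $v$ at $x$ with $\langle y,v\rangle\geq 0$.
\end{proof}

\begin{lemma}\label{l: normals}
Let $B\in\Class_n$, and let $v$ be a normal at $x\in\partial B$. Then $x_iv_i\geq 0$ for all $i$,
and $|v_i|\geq|v_j|$ whenever $|x_i|>|x_j|$.
\end{lemma}
\begin{proof}
No symmetry of $B$, applied to $x$, can increase $\langle v,x\rangle$.
Changing the sign of $x_i$ decreases it by $2x_iv_i$, so $x_iv_i=|x_i||v_i|$.
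Exchanging $x_i$ and $x_j$, and giving the new $i$-th and $j$-th entries the signs of $v_i$ and $v_j$,
decreases it by $(|x_i|-|x_j|)(|v_i|-|v_j|)$. Hence this product is non-negative.
\end{proof}

\section{Illumination of convex bodies other than the cube}\label{s: main}

Let $B\in\Class_n$ be different from a cube, and rescale it so that $\|e_1\|_B=1$.
If $x\in B$, then $x_ie_i\in B$ by convexity and symmetry; thus $B\subset[-1,1]^n$.
As the inclusion is strict, the vertices of $[-1,1]^n$ are not in $B$, that is,
$$\lambda:=\|e_1+\dots+e_n\|_B>1.$$
Fix a number $\eta$ with $0<\eta<\min(1,\lambda-1)$. For $R\subset[n]$, define $y^R\in\R^n$ by
$$
y^R_i:=\begin{cases}-n,& i\in R,\\ 1,& i\notin R\end{cases}\quad (i<n),
\qquad\qquad
y^R_n:=\begin{cases}-\eta,& n\in R,\\ \eta,& n\notin R.\end{cases}
$$

\begin{prop}\label{p: main}
The following directions illuminate all boundary points of $B$:
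\begin{enumerate}
\item[1)] the $2n$ vectors with one coordinate equal to $\pm n$ and all the others equal to $1$;
\item[2)] the $2^{n-1}-1$ vectors $y^R$, where $R\subset[n]$ is non-empty and $|R|$ is even.
\end{enumerate}
\end{prop}

Theorem~\ref{t: main} follows at once, since $2n-1<2^{n-1}$ for $n\geq 4$.
To prove the proposition, we use two sufficient conditions for illumination.

\begin{lemma}\label{l: test}
Let $x\in\partial B$ and $M:=\{i:\,|x_i|=\|x\|_\infty\}$.
A vector $y$ illuminates $x$ in each of the following situations:
\begin{enumerate}
\item[(a)] $x_iy_i<0$ for all $i\in M$, and $\sum_{i\in M}|y_i|>\sum_{i\notin M}|y_i|$;
\item[(b)] $M=[n]$, $|y_n|\leq\eta$, and for all $i<n$ we have $x_iy_i<0$ and $|y_i|\geq 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ be a normal at $x$; by Lemma~\ref{l: criterion}, we need $\langle y,v\rangle<0$.
By Lemma~\ref{l: normals}, $y_iv_i=-|y_i||v_i|$ whenever $x_iy_i<0$.

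(a) Put $m:=\max_{i\notin M}|v_i|$, with $m:=0$ if $M=[n]$. Then
$$\langle y,v\rangle\leq-\sum_{i\in M}|y_i||v_i|+m\sum_{i\notin M}|y_i|.$$
If $m=0$, the right-hand side is negative because $v\neq 0$.
If $m>0$, it is negative because $|v_i|\geq m$ for all $i\in M$, by Lemma~\ref{l: normals}.

(b) Put $s:=\sum_{i<n}|v_i|$. Since $\pm e_n\in B$ and $|x_i|=1/\lambda$ for all $i$, we have
$$|v_n|\leq\langle v,x\rangle=(s+|v_n|)/\lambda,$$
that is, $(\lambda-1)|v_n|\leq s$. As $v\neq 0$ and $\eta<\lambda-1$, this gives
$\langle y,v\rangle\leq -s+\eta|v_n|<0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p: main}]
Let $x\in\partial B$, let $M$ be as in Lemma~\ref{l: test}, and put $P:=\{i\in M:\,x_i>0\}$.
The sign condition in Lemma~\ref{l: test}(a) asks that $y$ be negative on $P$ and positive on $M\setminus P$.

\medskip

{\it Case 1: $|P|\leq 1$.} Let $i$ be the element of $P$, or any element of $M$ if $P$ is empty.
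The vector with $i$-th coordinate $-n\,\sign(x_i)$ and all other coordinates $1$
has the required signs on $M$. Since $n>n-1$, Lemma~\ref{l: test}(a) applies.

\medskip

{\it Case 2: $|P|\geq 2$ and $M\neq[n]$.} Pick $j\notin M$, and let $R$ be whichever of $P$ and
$P\cup\{j\}$ has even size. As $R\cap M=P$, the vector $y:=y^R$ has the required signs on $M$.
Each element of $P\setminus\{n\}$ contributes $n$ to $\sum_{i\in M}|y_i|$, while $|y_i|\leq 1$ outside $R$.
Hence
$$\sum_{i\in M}|y_i|\geq n>\sum_{i\notin M}|y_i|\qquad\mbox{if $R=P$}.$$
Otherwise $|P|$ is odd, so $|P|\geq 3$, and
$$\sum_{i\in M}|y_i|\geq 2n>|y_j|+(n-1)\geq\sum_{i\notin M}|y_i|.$$
In both cases Lemma~\ref{l: test}(a) applies.

\medskip

{\it Case 3: $|P|\geq 2$ and $M=[n]$.} Let $R$ be whichever of $P\setminus\{n\}$ and $P\cup\{n\}$
has even size. Then $R$ is non-empty and $x_iy^R_i<0$ for all $i<n$, so Lemma~\ref{l: test}(b) applies to $y^R$.
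\end{proof}

\begin{rem}\label{r: sharp}
For $n\geq 3$, the body $B=\{x\in[-1,1]^n:\,\sum_i|x_i|\leq n-1\}$ belongs to $\Class_n$ and is not a cube.
A direction illuminating its boundary point $(\varepsilon_1,\dots,\varepsilon_{n-1},0)$,
where $\varepsilon_i=\pm1$, must satisfy $\varepsilon_iy_i<0$ for all $i<n$.
Therefore $\Ill(B)\geq 2^{n-1}$.
\end{rem}

\begin{rem}\label{r: three}
For $n=3$, the seven directions
$$(3,1,1),\ (1,3,1),\ (1,1,3),\ (1,1,-3),\ (-3,1,\eta),\ (1,-3,\eta),\ (-3,-3,-\eta)$$
suffice. If $|P|\leq 1$, one of the first six works as in Case~1.
If $|P|\geq 2$ and $M=P$, the last one satisfies Lemma~\ref{l: test}(a).
Otherwise $M=[3]$ and $P\setminus\{3\}$ is $\{1\}$, $\{2\}$ or $\{1,2\}$,
and Lemma~\ref{l: test}(b) applies to the fifth, sixth or seventh direction, respectively.
The sharp bound in this dimension is $6$, see \cite{SV}.
\end{rem}

\begin{thebibliography}{9}

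\bibitem{BK}
K.~Bezdek and M.~A.~Khan, The geometry of homothetic covering and illumination,
in: {\it Discrete Geometry and Symmetry}, Springer Proc. Math. Stat. 234, Springer, 2018;
arXiv:1602.06040.

\bibitem{BMS}
V.~Boltyanski, H.~Martini and P.~S.~Soltan,
{\it Excursions into Combinatorial Geometry}, Springer, Berlin, 1997.

\bibitem{RSS}
L.~Rotem, A.~Schejter and B.~Slomka,
Illumination of real and complex $1$-symmetric convex bodies, arXiv:2612.09059 (2026).

\bibitem{SV}
W.~R.~Sun and B.-H.~Vritsiou,
On the illumination of $1$-symmetric convex bodies, arXiv:2407.10314 (2024).
Proposition~4.6 is cited with the numbering used in \cite{RSS}.

\bibitem{T}
K.~Tikhomirov, Illumination of convex bodies with many symmetries,
{\it Mathematika} 63 (2017), no.~2, 372--382; arXiv:1606.08976.

\end{thebibliography}

\end{document}
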